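\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[An ergodic theorem for eigenvalues]{A multiplicative ergodic theorem for the eigenvalues and entries of linear cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exponential growth rates of the eigenvalues of an arbitrary integrable matrix cocycle almost surely have a limiting distribution, carried by a finite set which depends only on the Lyapunov exponents. For the spectral radius every atom is an arithmetic mean of Lyapunov exponents, and the top exponent is always an atom. This describes the behaviour asked about by J.~E.~Cohen at all times outside a set of density zero, where in this generality only the limit superior was known. We deduce the result from a corresponding theorem for matrix entries, and we prove a density form of the Skolem--Mahler--Lech theorem for stationary products of matrices.
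\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $T$ be an ergodic measure-preserving transformation of a probability space $(X,\mathcal F,\mu)$. A measurable map $\cA(\cdot,1)$ from $X$ to the space $\Mat_d(\CC)$ of $d\times d$ matrices generates the \emph{cocycle}
\[\cA(x,n):=\cA(T^{n-1}x,1)\cdots\cA(Tx,1)\cA(x,1).\]
We call $\cA$ \emph{integrable} if $\int\log^+\|\cA(x,1)\|\,d\mu(x)<\infty$. In that case the theorems of H.~Furstenberg and H.~Kesten \cite{FK} and V.~I.~Oseledets \cite{O} show that the singular values of $\cA(x,n)$ almost surely have constant exponential growth rates $\lambda_1\ge\cdots\ge\lambda_d\ge-\infty$, the Lyapunov exponents of $\cA$.

These theorems do not determine the growth of the eigenvalues of $\cA(x,n)$, or of its individual entries. J.~E.~Cohen \cite{C} asked how the spectral radius $\rho(\cA(x,n))$ behaves, and I.~Goldhirsch, P.-L.~Sulem and S.~A.~Orszag \cite{GSO} proposed that the growth rates of the eigenvalues should in general coincide with the Lyapunov exponents. A.~Avila and J.~Bochi \cite{AB} showed that $\frac1n\log\rho(\cA(x,n))$ may diverge almost everywhere. They also proved the case $SL_2(\RR)$ of the following result, which in general is due to I.~D.~Morris \cite{M}.

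\begin{theorem}\label{known}
If $\cA$ is integrable, then for almost every $x$
\[\limsup_{n\to\infty}\frac1n\log\rho(\cA(x,n))=\lambda_1.\]
\end{theorem}

A version of Theorem \ref{known} for operators underlies Morris's proof of the generalized Berger--Wang formula. Stronger conclusions have been obtained under probabilistic and algebraic hypotheses. For independent invertible matrices the limit exists under irreducibility and moment conditions \cite{G,BQ}, and R.~Aoun and C.~Sert \cite{AS} proved that a second moment alone is sufficient. Strongly irreducible cocycles over subshifts of finite type are studied in \cite{MR}. The law of large numbers for entries proved by Y.~Guivarc'h and A.~Raugi \cite{GR} likewise assumes independence and irreducibility.

In this article we show that integrability alone implies a limit theorem for all eigenvalues and all entries. Since ordinary convergence can fail, we need the following definition. We put $\log0:=-\infty$ and give $[-\infty,\infty)$ the order topology. By the density of a subset of $\NN$ we mean its natural density. Let $(s_n)$ be a sequence in $[-\infty,\infty)^q$ and let $\mathcal S$ be a finite subset of that space. We say that $(s_n)$ has a \emph{limit law on $\mathcal S$} if $\NN$ can be partitioned into a set of density zero and sets $N_s$, $s\in\mathcal S$, such that each $N_s$ has a density and $s_n\to s$ as $n\to\infty$ in $N_s$. Some of the sets $N_s$ may be empty. The density $p_s$ of $N_s$ is called the \emph{frequency} of $s$. The empirical distributions of the sequence then converge to $\sum_sp_s\delta_s$.

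The set $\mathcal S$ which governs the eigenvalues is defined by Newton polygons. Given $h=(h_1,\ldots,h_d)\in[-\infty,\infty)^d$, put $h_0:=0$ and let $\sigma(h)=(\sigma_1,\ldots,\sigma_d)$ be the list of slopes of the least concave majorant of $j\mapsto h_j$. Equivalently, $\sigma(h)$ is the unique nonincreasing vector in $[-\infty,\infty)^d$ such that
\begin{equation}\label{newton}
\sum_{j=1}^d\max\{\sigma_j-t,0\}=\max_{0\le j\le d}(h_j-jt)\qquad\text{for all }t\in\RR.
\end{equation}
In particular $\sigma_1=\max_{j\ge1}h_j/j$. For $\lambda=(\lambda_1,\ldots,\lambda_d)$, let $\mathcal S(\lambda)$ be the finite set of vectors $\sigma(h)$ for which $h_d=\lambda_1+\cdots+\lambda_d$, and every other $h_j$ is either $-\infty$ or a sum $\lambda_{i_1}+\cdots+\lambda_{i_j}$ with $i_1<\cdots<i_j$. We list the eigenvalues of a matrix $M$, with multiplicity and in order of decreasing modulus, as $\zeta_1(M),\zeta_2(M),\ldots$. Our main result is the following.

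\begin{theorem}\label{main}
Let $\cA\colon X\times\NN\to\Mat_d(\CC)$ be an integrable cocycle with Lyapunov exponents $\lambda=(\lambda_1,\ldots,\lambda_d)$, and define
\[\theta(x,n):=\Big(\frac1n\log|\zeta_1(\cA(x,n))|,\ldots,\frac1n\log|\zeta_d(\cA(x,n))|\Big).\]
\begin{enumerate}
\item[(i)] For almost every $x$ the sequence $\theta(x,n)$ has a limit law on $\mathcal S(\lambda)$. In particular $\frac1n\log\rho(\cA(x,n))$ has a limit law on the set of means
\begin{equation}\label{means}
\frac1{|I|}\sum_{i\in I}\lambda_i,\qquad\emptyset\ne I\subseteq\{1,\ldots,d\},
\end{equation}
which are at least $(\lambda_1+\cdots+\lambda_d)/d$.
\item[(ii)] Let $p(x)$ be the frequency of $\lambda$ in the first of these laws, and $p_1(x)$ the frequency of $\lambda_1$ in the second. Both are positive almost everywhere. If $m$ is the multiplicity of $\lambda_1$, then
\[\int\frac{d\mu}{p_1}\le\binom dm,\qquad\int\frac{d\mu}{p}\le\prod_{\substack{1\le j<d\\\lambda_j>\lambda_{j+1}}}\binom dj.\]
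\item[(iii)] Let $\mathbb P$ be the law of the two-sided stationary extension of the sequence $(\cA(T^nx,1))_{n\ge0}$, and let $\mathbb P^-$ and $\mathbb P^+$ be the laws of its coordinates $n<0$ and $n\ge0$. If $\mathbb P^-\times\mathbb P^+$ is absolutely continuous with respect to $\mathbb P$, then $p=1$ almost everywhere.
\end{enumerate}
\end{theorem}

We assume no mixing, irreducibility or simplicity of the spectrum in (i) and (ii), and neither $T$ nor the matrices need be invertible. Part (iii) applies to independent matrices, and to finite Markov chains with positive transition probabilities.

Two examples show that the description of the spectral radius is sharp. First let $D=\operatorname{diag}(e^{\lambda_1},\ldots,e^{\lambda_d})$ with distinct real $\lambda_i$, let $\Pi_0,\Pi_1,\ldots$ be independent uniformly distributed permutation matrices, and take $\cA(x,n)=\Pi_nD^n\Pi_0^{-1}$. Each cycle $I$ of $\Pi_0^{-1}\Pi_n$ contributes $|I|$ coordinates to $\theta(x,n)$, all equal to \eqref{means}. Permutations with at most two cycles show that every mean allowed by (i) has positive frequency. Moreover $p_1=1/d$, so the first inequality in (ii) is an equality.

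Secondly, let $Tx=x+\alpha$ on $\RR/\ZZ$, let $R_x$ be the rotation of the plane through $2\pi x$, and take $\cA(x,n)=R_{x+n\alpha}\operatorname{diag}(e^n,e^{-n})R_x^{-1}$. This matrix has determinant one and trace $2\cosh n\cos2\pi n\alpha$. For a residual set of $\alpha$, every point of $[0,1]$ is therefore a limit point of $\frac1n\log\rho(\cA(x,n))$. Thus the exceptional set of density zero cannot be removed, even for analytic cocycles.

We obtain Theorem \ref{main} from the following result on entries.

\begin{theorem}\label{entries}
For $1\le i\le q$ let $\cA_i\colon X\times\NN\to\Mat_{d_i}(\CC)$ be an integrable cocycle, and let $\Sigma_i$ consist of its Lyapunov exponents together with $-\infty$. Then for almost every $x$, and for every choice of linear functionals $\phi_i$ on $\Mat_{d_i}(\CC)$, the sequence
\[\Big(\frac1n\log|\phi_1(\cA_1(x,n))|,\ldots,\frac1n\log|\phi_q(\cA_q(x,n))|\Big)\]
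has a limit law on $\Sigma_1\times\cdots\times\Sigma_q$.
\end{theorem}

The null set here does not depend on the functionals. Passing to tensor powers, we see that for almost every $x$ the sequence $\frac1n\log|P(\cA(x,n))|$ has a limit law on a finite set for \emph{every} polynomial $P$ in the matrix entries. For exact vanishing even integrability is unnecessary:

\begin{theorem}\label{sml}
Let $\cA\colon X\times\NN\to\Mat_d(\CC)$ be any measurable cocycle. Then for almost every $x$, and for every algebraic set $V\subseteq\Mat_d(\CC)$, the set $\{n\in\NN\colon\cA(x,n)\in V\}$ has a density.
\end{theorem}

When $X$ is a point this is a weak form of the Skolem--Mahler--Lech theorem. Statements of that kind hold for the iterates of a single map of a Noetherian space \cite{Gi,BGT}. Equations cannot be replaced by inequalities in Theorem \ref{sml}. Indeed, simple random walk is an entry of a unipotent cocycle, and the set of times at which it is positive almost surely has no density.

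The difficulty in Theorem \ref{entries} lies inside an Oseledets space of dimension greater than one, where the multiplicative ergodic theorem says nothing about cancellation. We prove that if an entry is abnormally small along some set of times, then it is exactly zero at all but a density zero subset of those times. Its zeros are accounted for, up to a set of arbitrarily small density, by a finite invariant family of subspaces. These families take the place of the arithmetic progressions in the Skolem--Mahler--Lech theorem. The principle that concentration on subspaces produces a finite invariant family goes back to Furstenberg's work on independent products \cite{F}; see \cite{GQX} for a version for algebraic sets. Our Lemma \ref{key} is a form of this principle which applies to individual orbits and to arbitrary sets of times.

Finally we turn to the setting of the generalized Berger--Wang formula. Let $T$ be a homeomorphism of a compact metric space, $\mu$ an ergodic Borel probability measure, and $\cA$ a norm-continuous cocycle of operators on a complex Banach space $\XX$. Let $\chi$ be the almost sure exponential growth rate of the Hausdorff measure of noncompactness of $\cA(x,n)$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the Lyapunov exponents exceeding $\chi$, listed with multiplicity. For injective cocycles with $\lambda_1>\chi$, Morris \cite{M} proved the conclusion of Theorem \ref{known}. The positivity in Theorem \ref{main}(ii) persists in this setting, but the existence of a limit law does not.

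\begin{theorem}\label{banach}
In the setting just described, suppose that there are at least $d$ exponents exceeding $\chi$. Then for almost every $x$ there is a set of positive lower density along which $\cA(x,n)$ has at least $d$ eigenvalues of modulus greater than its essential spectral radius, and
\[\frac1n\log|\zeta_j(\cA(x,n))|\to\lambda_j\qquad(1\le j\le d).\]
On the other hand, there is such a cocycle of rank-one operators on a Hilbert space, with $\lambda_1=0$, for which the empirical distributions of $\frac1n\log\rho(\cA(x,n))$ diverge for every $x$.
\end{theorem}

\section{Proof of Theorems \ref{entries} and \ref{sml}}

Theorems \ref{main}--\ref{sml} concern only the stationary sequence of matrices, or of tuples of matrices, which generates the cocycles. We may therefore replace $X$ by the corresponding two-sided shift space. In this section and the next, $T$ is accordingly an invertible ergodic transformation of a standard probability space. We discard invariant null sets without comment.

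We begin with three results which need no integrability. Let $\cB(\cdot,1)\colon X\to GL_m(\CC)$ be measurable, and extend the cocycle $\cB(x,n)$ to all $n\in\ZZ$ in the usual way. Let $x\mapsto L(x)$ be a measurable family of subspaces of $\CC^m$. For a finite set $J\subset\ZZ$ put
\[L_J(x):=\{\xi\in\CC^m\colon\cB(x,j)\xi\in L(T^jx)\text{ for every }j\in J\}.\]
The cocycle identity gives
\begin{equation}\label{shift}
\cB(x,n)L_J(x)=L_{J-n}(T^nx).
\end{equation}
By a \emph{finite invariant family} we mean a measurable assignment of a finite set $\cW(x)$ of subspaces of $\CC^m$ to each $x$, such that $\cB(x,1)\cW(x)=\cW(Tx)$. Its cardinality is constant by ergodicity.

\begin{lemma}\label{key}
For each $\varepsilon>0$ there exist $K\in\NN$ and a finite invariant family $\cW$ such that the following holds for almost every $x$ and for every set $N\subseteq\NN$. For all $n\in N$ outside a set of upper density at most $\varepsilon$, there is a set $J$ satisfying
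\[n\in J\subseteq N\cap[n-K,n+K],\qquad L_J(x)\in\cW(x).\]
\end{lemma}

\begin{proof}
We first construct $K$ and $\cW$, without reference to $N$. Define
\[Y_k:=\{(x,L_J(x))\colon x\in X,\ J\subseteq\ZZ\cap[-k,k]\},\qquad Y:=\bigcup_{k\ge1}Y_k.\]
The set $Y$ is a countable union of graphs of measurable maps. Let $\nu$ be the measure on $Y$ obtained by integrating counting measure on the fibres against $\mu$. Then $\nu(Y_k)\le2^{2k+1}$. By \eqref{shift}, the map $S(x,W):=(Tx,\cB(x,1)W)$ takes the fibre over $x$ bijectively onto the fibre over $Tx$. It is thus an invertible transformation of $Y$ preserving the $\sigma$-finite measure $\nu$. Put
\[a_{k,M}:=\frac1{2M+1}\sum_{i=-M}^M\mathbf 1_{Y_k}\circ S^i,\qquad a_k:=\limsup_{M\to\infty}a_{k,M}.\]
The function $a_k$ is $S$-invariant. By Birkhoff's theorem for $\sigma$-finite measures the limit superior is almost everywhere a limit, so Fatou's lemma gives $\int a_k\,d\nu\le\nu(Y_k)$. Hence $H_k:=\{a_k\ge1/7\}$ is an invariant set of finite measure. By dominated convergence, the measure of
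\[E_{k,M}:=\{y\in Y_k\setminus H_k\colon a_{k,M}(y)\ge1/6\}\]
tends to zero as $M\to\infty$ with $k$ fixed.

Fix an integer $r\ge4m/\varepsilon$. Starting from $K_0=1$, choose $K_1,\ldots,K_r$ in turn so that $K_{s+1}$ is a multiple of $K_s$ and $\nu(E_{K_s,K_{s+1}})<\varepsilon/(2r)$. Let $D$ be the projection to $X$ of $\bigcup_{s<r}E_{K_s,K_{s+1}}$, so that $\mu(D)<\varepsilon/2$. Let $K:=K_r$, and let $\cW(x)$ be the fibre over $x$ of $\bigcup_{s<r}H_{K_s}$. This union is invariant and has finite measure, so $\cW$ is a finite invariant family.

Now take any $x$ for which $\{n\colon T^nx\in D\}$ has density $\mu(D)$, and any $N\subseteq\NN$. For $0\le s\le r$ divide $\NN$ into consecutive blocks of length $K_s$. Let $I_s(n)$ be the block containing $n$, and put
\[W_s(n):=L_{N\cap I_s(n)}(x).\]
The blocks are nested, so $W_0(n)\supseteq\cdots\supseteq W_r(n)$. For $0\le s<r$, call $n$ \emph{$s$-stable} if $W_s(n)=W_{s+1}(n)$. By counting dimensions, each $n$ fails to be $s$-stable for at most $m$ values of $s$. Call $n$ \emph{$s$-good} if it is $s$-stable and at least half of the elements of $I_{s+1}(n)$ are $s$-stable.

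In a block of length $K_{s+1}$, the number of integers which are not $s$-good is at most twice the number which are not $s$-stable. The same is then true in a block of length $K_r$. Summing over $s$, we find that such a block contains at most $2mK_r/r$ integers which are not $s$-good for any $s$. Consequently every $n$ outside a set of upper density at most $\varepsilon$ is $s$-good for some $s$ and satisfies $T^nx\notin D$.

Fix such $n$ and $s$ with $n\in N$, and let $W:=W_s(n)=W_{s+1}(n)$. If $n'\in I_{s+1}(n)$ is $s$-stable, then $W=W_s(n')$, and so $S^{n'}(x,W)\in Y_{K_s}$ by \eqref{shift}. The point $y:=S^n(x,W)$ therefore lies in $Y_{K_s}$ and satisfies
\[a_{K_s,K_{s+1}}(y)\ge\frac{K_{s+1}/2}{2K_{s+1}+1}\ge\frac16.\]
Since $T^nx\notin D$, we must have $y\in H_{K_s}$. This set is invariant, so $W\in\cW(x)$, and we may take $J=N\cap I_s(n)$.
\end{proof}

Because the set $N$ is arbitrary, the lemma can be applied both to the times at which an entry vanishes and to the times at which it is merely small.

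\begin{proposition}\label{zeros}
For almost every $x$ and every $\xi\in\CC^m$, the set
\[Z:=\{n\in\NN\colon\cB(x,n)\xi\in L(T^nx)\}\]
has a density.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ and take $\cW$ from Lemma \ref{key}. The pairs $(x,\mathcal V)$ with $\mathcal V\subseteq\cW(x)$ form a finite extension of $X$ under the map $(x,\mathcal V)\mapsto(Tx,\cB(x,1)\mathcal V)$. Counting measure on the fibres gives a finite invariant measure on this extension. By Birkhoff's theorem, for almost every $x$ and every $\mathcal V\subseteq\cW(x)$ the set
\[Z_{\mathcal V}:=\{n\in\NN\colon\cB(x,n)W\subseteq L(T^nx)\text{ for some }W\in\mathcal V\}\]
has a density.

Given $\xi$, take $\mathcal V:=\{W\in\cW(x)\colon\xi\in W\}$, so that $Z_{\mathcal V}\subseteq Z$. Apply Lemma \ref{key} with $N=Z$. If $n\in J\subseteq Z$ and $L_J(x)\in\cW(x)$, then $L_J(x)\in\mathcal V$ and hence $n\in Z_{\mathcal V}$. Thus $Z\setminus Z_{\mathcal V}$ has upper density at most $\varepsilon$, and the upper and lower densities of $Z$ differ by at most $\varepsilon$. The null set excluded does not depend on $\xi$, so we conclude by letting $\varepsilon$ tend to zero along a sequence.
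\end{proof}

\begin{proposition}\label{small}
Let $x\mapsto\eta(x)$ be a measurable family of linear functionals on $\CC^m$. For almost every $x$, every $\xi\in\CC^m$, and every positive sequence $(t_n)$ such that $t_n\|\cB(x,n)^{-1}\|\to0$, the set
\[N:=\{n\in\NN\colon0<|\eta(T^nx)\cB(x,n)\xi|\le t_n\}\]
has density zero.
\end{proposition}

\begin{proof}
Put $L(x):=\ker\eta(x)$, let $\varepsilon>0$, and take $K$ and $\cW$ from Lemma \ref{key}. Since all norms on $\CC^m/L_J(y)$ are equivalent, each $y\in X$ satisfies
\begin{equation}\label{local}
\max_{|j|\le K}\|\cB(y,j)\|\le C,\qquad\dist(w,L_J(y))\le C\max_{j\in J}|\eta(T^jy)\cB(y,j)w|
\end{equation}
for some finite $C$, for all $w\in\CC^m$ and all nonempty $J\subseteq\ZZ\cap[-K,K]$. Fix $C$ so large that these inequalities hold for all $y$ outside a set of measure less than $\varepsilon$.

Let $x$ be typical for that set and for Lemma \ref{key}. For every $n\in N$ outside a set of upper density at most $2\varepsilon$, the point $y=T^nx$ satisfies \eqref{local} and there is a set $J$ as in the lemma. Apply \eqref{local} to $J-n$ and $w=\cB(x,n)\xi$. Using \eqref{shift} and the identity $\cB(x,n)^{-1}=\cB(x,j)^{-1}\cB(T^nx,j-n)$, we obtain
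\[\dist(\xi,L_J(x))\le C\|\cB(x,n)^{-1}\|\max_{j\in J}t_j\le C^2\max_{j\in J}\,t_j\|\cB(x,j)^{-1}\|.\]
The right-hand side tends to zero as $n\to\infty$. But $L_J(x)$ belongs to the finite set $\cW(x)$, so the left-hand side takes only finitely many values. If $n$ is large enough it must therefore be zero. Since $n\in J$ this gives $\eta(T^nx)\cB(x,n)\xi=0$, contradicting $n\in N$. Hence $N$ has upper density at most $2\varepsilon$, and we again let $\varepsilon$ tend to zero along a sequence.
\end{proof}

To prove Theorem \ref{entries} we use the multiplicative ergodic theorem for possibly singular matrices in the form given by G.~Froyland, S.~Lloyd and A.~Quas \cite{FLQ1}.

\begin{theorem}\label{met}
Let $\cC\colon X\times\NN\to\Mat_d(\CC)$ be an integrable cocycle over the invertible ergodic transformation $T$, with distinct Lyapunov exponents $\gamma_1>\cdots>\gamma_l\ge-\infty$. Almost everywhere there is a measurable splitting $\CC^d=F_1(x)\oplus\cdots\oplus F_l(x)$ such that $\dim F_k(x)$ is the multiplicity of $\gamma_k$, $\cC(x,1)F_k(x)\subseteq F_k(Tx)$, and $\frac1n\log\|\cC(x,n)v\|\to\gamma_k$ uniformly over unit vectors $v\in F_k(x)$.
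\end{theorem}

\emph{Remark}. Uniformity holds because the restriction of $\cC$ to $F_k$ has just one exponent, which is then the growth rate of all of its singular values. The theorem is usually stated over $\RR$, but the real splitting of a complex cocycle consists of complex subspaces. Indeed, the spaces $F_k\oplus\cdots\oplus F_l$ are characterised by growth rates and so are complex. For $k<l$, the space $iF_k(x)$ is thus the graph of a real-linear map $\Gamma(x)$ from $F_k(x)$ to $F_{k+1}(x)\oplus\cdots\oplus F_l(x)$. Invariance gives $\|\Gamma(T^nx)\|\to0$, and so $\Gamma=0$ by Poincar\'e recurrence.

\begin{proof}[Proof of Theorem \ref{entries}]
Consider first one of the cocycles, and omit its index. Every linear functional on $\Mat_d(\CC)$ has the form $\phi(M)=\tr(M\Xi)$. Let $\cC(x,n)$ be left multiplication by $\cA(x,n)$ on $\Mat_d(\CC)$. This is a direct sum of $d$ copies of $\cA$, so it has the same distinct exponents $\gamma_k$. Apply Theorem \ref{met} to $\cC$.

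For each $k$ with $\gamma_k>-\infty$, a measurable choice of orthonormal bases identifies the restriction of $\cC$ to $F_k$ with an invertible cocycle $\cB_k$, and the restriction of the trace to $F_k(x)$ with a functional $\eta_k(x)$ of bounded norm. Decomposing $\Xi$ along the splitting at $x$, we obtain vectors $\xi_k$ such that
\begin{equation}\label{expand}
\phi(\cA(x,n))=\sum_{\gamma_k>-\infty}c_k(n)+e(n),\qquad c_k(n):=\eta_k(T^nx)\cB_k(x,n)\xi_k,
\end{equation}
where $\frac1n\log|e(n)|\to-\infty$ and $|c_k(n)|\le e^{n\gamma_k+o(n)}$. Apply Proposition \ref{small} with
\[t_n:=\big(n\|\cB_k(x,n)^{-1}\|\big)^{-1}=e^{n\gamma_k+o(n)}.\]
It shows that, outside a set of density zero, each $c_k(n)$ is either zero or of modulus $e^{n\gamma_k+o(n)}$. The $\gamma_k$ are distinct, so the first nonzero $c_k(n)$ dominates the rest of \eqref{expand}. Outside the exceptional set, and along the times at which a prescribed collection of the $c_k(n)$ vanishes and the others do not, $\frac1n\log|\phi(\cA(x,n))|$ therefore tends to $\max\{\gamma_k\colon c_k(n)\ne0\}$. Here $\max\emptyset=-\infty$.

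Now do this for each $\cA_i$, obtaining sequences $c_{i,k}(n)$ with zero sets $Z_{i,k}\subseteq\NN$. It remains to show that every atom of the Boolean algebra generated by the $Z_{i,k}$ has a density. Any intersection of some of these sets has a density by Proposition \ref{zeros}, applied to the direct sum of the corresponding cocycles $\cB_{i,k}$ and to the direct sum of the kernels of the $\eta_{i,k}$. Inclusion--exclusion then gives the same for the atoms. We have used the two propositions for finitely many cocycles and subspace families, none of which depends on the functionals $\phi_i$. A single null set therefore serves for all of these functionals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sml}]
Suppose that $V$ is defined by $q$ polynomials of degree at most $s$. Each of them has the form $M\mapsto\tr(\pi(M)\Xi)$, where $\pi(M):=1\oplus M\oplus\cdots\oplus M^{\otimes s}$. The map $\pi$ is multiplicative. The condition $\cA(x,n)\in V$ can thus be written as $\cC(x,n)\xi\in L$, where the cocycle $\cC$ and the subspace $L$ depend only on $q$ and $s$, and the vector $\xi$ depends on $V$. There are countably many pairs $(q,s)$, so it suffices to extend Proposition \ref{zeros} to cocycles $\cC$ which may be singular.

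The rank of $\cC(x,n)$ decreases to a limit $r(x)$. Since $r(x)\le r(Tx)$, this limit is almost everywhere a constant $r$. The images of $\cC(T^{-n}x,n)$ decrease with $n$ and are eventually equal to a subspace $R(x)$, which satisfies $\cC(x,1)R(x)=R(Tx)$. The ranks of $\cC(T^{-n}x,n)$ and $\cC(x,n)$ have the same distribution, so $\dim R(x)=r$ almost everywhere. Hence the restriction of $\cC$ to $R$ is invertible. For almost every $x$ there is an $n_0$ with $\rank\cC(x,n_0)=r$, and the image of $\cC(x,n_0)$ is then $R(T^{n_0}x)$. If $r=0$ there is nothing more to prove. Otherwise apply Proposition \ref{zeros} to the restricted cocycle and the subspaces $L\cap R(\cdot)$, at the point $T^{n_0}x$ and the vector $\cC(x,n_0)\xi$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We pass from entries to eigenvalues by the classical Newton polygon argument.

\begin{lemma}\label{polygon}
Let $M_n\in\Mat_d(\CC)$ be indexed by an infinite subset of $\NN$. Suppose that $\frac1n\log\|M_n\|$ is bounded above and that $\frac1n\log|\tr\wedge^jM_n|\to h_j$ for $1\le j\le d$. Then $\frac1n\log|\zeta_j(M_n)|\to\sigma_j(h)$ for each $j$.
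\end{lemma}

\begin{proof}
Pass to a subsequence along which $\frac1n\log|\zeta_j(M_n)|\to\theta_j\in[-\infty,\infty)$ for all $j$. It is enough to show that $(\theta_j)$ satisfies \eqref{newton}. The trace of $\wedge^jM_n$ is the $j$th elementary symmetric function of the eigenvalues, so $h_j\le\theta_1+\cdots+\theta_j$. Thus $h_j-jt\le\sum_i\max\{\theta_i-t,0\}$ for all $j$ and $t$. Given $t$, let $j$ be the number of $\theta_i$ which exceed $t$. If $j=0$ we have equality. Otherwise $\zeta_1\cdots\zeta_j$ is exponentially larger than every other term of the symmetric function, so $h_j=\theta_1+\cdots+\theta_j$ and we again have equality.
\end{proof}

The Lyapunov exponents of $\wedge^j\cA$ are the sums $\lambda_{i_1}+\cdots+\lambda_{i_j}$ with $i_1<\cdots<i_j$. We write $\Lambda_j:=\lambda_1+\cdots+\lambda_j$ for the largest of them. Apply Theorem \ref{entries} to $\wedge^1\cA,\ldots,\wedge^d\cA$, taking each functional to be the trace. Since $\frac1n\log|\det\cA(x,n)|\to\Lambda_d$, every limit $h$ which occurs has $h_d=\Lambda_d$. Lemma \ref{polygon} now shows that $\theta(x,n)$ has a limit law on $\mathcal S(\lambda)$. The statement about the spectral radius follows from $\sigma_1(h)=\max_jh_j/j$. This proves (i).

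For (ii), let $G:=\{1\le j<d\colon\lambda_j>\lambda_{j+1}\}$. If $j\in G$ then $\Lambda_j$ is a finite and simple exponent of $\wedge^j\cA$. Let $v_j(x)$ be a measurably chosen unit vector spanning the corresponding space in Theorem \ref{met}. Let $\ell_j(x)$ be the functional which equals one at $v_j(x)$ and vanishes on the other spaces of the splitting. Then
\begin{equation}\label{leading}
\tr\wedge^j\cA(x,n)=b_j(x,n)\,\ell_j(x)v_j(T^nx)+e_j(x,n),
\end{equation}
where $\frac1n\log|b_j(x,n)|\to\Lambda_j$ and $\limsup\frac1n\log|e_j(x,n)|<\Lambda_j$. For a subset $G'\subseteq G$ define
\[g(x,y):=\prod_{j\in G'}\ell_j(x)v_j(y),\qquad\delta(x):=\mu\{y\colon g(x,y)\ne0\}.\]
We have $g(x,x)=1$ and $g(x,y)=\ell(x)v(y)$, where $\ell:=\bigotimes_{j\in G'}\ell_j$ and $v:=\bigotimes_{j\in G'}v_j$. The vector $v$ lies in a space of dimension $R:=\prod_{j\in G'}\binom dj$.

For almost every $x$, the empirical distributions of $v(T^nx)$ converge weakly to the law of $v$. For such an $x$ and any $\varepsilon>0$, the set
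\[N_\varepsilon:=\{n\colon|g(x,T^nx)|>\varepsilon\}\]
consists of the visits of $v(T^nx)$ to an open set. Its lower density is therefore at least $\mu\{y\colon|g(x,y)|>\varepsilon\}$, which tends to $\delta(x)$ as $\varepsilon\to0$. Along $N_\varepsilon$ each factor of $g(x,T^nx)$ is bounded away from zero. By \eqref{leading}, any limit point $h$ of $(\frac1n\log|\tr\wedge^j\cA(x,n)|)_j$ along $N_\varepsilon$ has $h_j\le\Lambda_j$ for all $j$, with equality for $j\in G'\cup\{d\}$.

If $G'=G$, then \eqref{newton} gives $\sigma(h)=\lambda$. By Lemma \ref{polygon}, $\theta(x,n)\to\lambda$ along $N_\varepsilon$, and so $p(x)\ge\delta(x)$. If $G'=G\cap\{m\}$, then $h_m=m\lambda_1$ and $\sigma_1(h)=\lambda_1$, so $p_1(x)\ge\delta(x)$. Part (ii) will therefore follow from
\begin{equation}\label{harmonic}
\int\frac{d\mu}{\delta}\le R.
\end{equation}
We prove this by the triangular rank argument familiar from extremal combinatorics. Let $x_1,x_2,\ldots$ be independent points with law $\mu$, and call $i$ a \emph{record} if $g(x_i,x_k)=0$ for all $k<i$. When $i$ and $k$ range over finitely many records, the matrix $(g(x_i,x_k))$ is triangular with unit diagonal. Its rank is at most $R$, so there are at most $R$ records. The probability that $i$ is a record is $\int(1-\delta)^{i-1}d\mu$, and summing over $i\ge1$ gives \eqref{harmonic}.

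For (iii), recall that $X$ is the two-sided shift space, so that $\mu=\mathbb P$. Let $j\in G$. The kernel of $\ell_j(x)$ consists of the vectors whose growth rate is less than $\Lambda_j$, so it depends only on the coordinates $n\ge0$ of $x$. The line through $v_j(x)$ depends only on the coordinates $n<0$. To see this, put $M_n(x):=\wedge^j\cA(x,n)$. By Theorem \ref{met}, the difference between $M_nM_n^*/\tr(M_nM_n^*)$ and the orthogonal projection onto $\CC v_j(T^nx)$ tends to zero almost everywhere. The same expression evaluated at $T^{-n}x$ involves only negative coordinates, and it converges in measure to the orthogonal projection onto $\CC v_j(x)$.

We may thus consider the set of pairs, consisting of a past and a future, for which the line determined by the past lies in the hyperplane determined by the future. This set is $\mathbb P$-null because $\ell_j(x)v_j(x)=1$. By hypothesis it is also null for $\mathbb P^-\times\mathbb P^+$. Hence $\ell_j(x)v_j(y)\ne0$ for $(\mu\times\mu)$-almost every $(x,y)$. Taking $G'=G$ we obtain $p\ge\delta=1$ almost everywhere, which finishes the proof of Theorem \ref{main}.

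\section{Proof of Theorem \ref{banach}}

Let $\gamma_1>\cdots>\gamma_l$ be the distinct values among $\lambda_1,\ldots,\lambda_d$. We use the multiplicative ergodic theorem of P.~Thieullen \cite{T}, as extended to operators which need not be injective in \cite{FLQ2}. It provides, almost everywhere, a splitting
\[\XX=F_1(x)\oplus\cdots\oplus F_l(x)\oplus G(x)\]
into closed subspaces, each mapped by $\cA(x,1)$ into the corresponding subspace at $Tx$. The dimension of $F_k(x)$ is the finite multiplicity of $\gamma_k$, and its nonzero vectors have growth rate $\gamma_k$. Vectors in $G(x)$ have growth rate at most some real number $\gamma_{l+1}<\gamma_l$. The projection $P_k(x)$ onto $F_1(x)\oplus\cdots\oplus F_k(x)$ along the remaining summands is norm-continuous on each of a sequence of compact sets whose union has full measure. The growth estimates are uniform over unit vectors: on $F_k$ by the remark after Theorem \ref{met}, and on $G$ by the uniform boundedness principle.

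As in \cite{M}, we consider times at which the projections nearly return to their initial values. In place of the invariant cones used there we use a resolvent estimate, which detects all of the leading eigenvalues. Outside a null set, the tuple $(P_1,\ldots,P_l)$ takes values in a separable metric space. Birkhoff's theorem, applied to a countable base of that space, shows that for almost every $x$ and every $\kappa>0$ the set
\[N:=\{n\colon\|P_k(T^nx)-P_k(x)\|<\kappa\text{ for }1\le k\le l\}\]
has positive lower density.

Fix such an $x$. For $n\in N$ and $1\le k\le l$, write $P:=P_k(x)$ and $P':=P_k(T^nx)$, and put
\[U:=P'P+(I-P')(I-P)=I+(P'-P)(2P-I).\]
Then $UP=P'U$. Choose $\kappa$ so small that $\|U-I\|\le1/(2\|P\|)$ for all $k$ and all $n\in N$. The operator $M:=U^{-1}\cA(x,n)$ commutes with $P$, and its restriction to $\ker P$ has norm at most $e^{n\gamma_{k+1}+o(n)}$. The projections $P_1(T^nx),\ldots,P_l(T^nx)$ are bounded along $N$. Hence the growth estimates on $F_1,\ldots,F_k$ show that the restriction of $M$ to the range of $P$ has an inverse of norm at most $e^{-n\gamma_k+o(n)}$.

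Fix $t\in(\gamma_{k+1},\gamma_k)$. For large $n\in N$ the operator $z-M$ is invertible on the circle $|z|=e^{nt}$, and $M(z-M)^{-1}\to-P$ uniformly on that circle. It follows that for large $n\in N$ and all $0\le s\le1$ the operator
\[z-\big(I+s(U-I)\big)M=\big(I-s(U-I)M(z-M)^{-1}\big)(z-M)\]
is invertible there. The spectral projection of $(I+s(U-I))M$ for the exterior of the circle is therefore continuous in $s$, and so has constant rank. At $s=0$ it equals $P$. Taking $s=1$, we find that the spectrum of $\cA(x,n)$ outside the circle consists of exactly $\rank P_k(x)$ eigenvalues, counted with multiplicity. This holds for each $k$ and each $t\in(\gamma_{k+1},\gamma_k)$. Together with $\rho(\cA(x,n))\le e^{n\gamma_1+o(n)}$, it proves the first assertion.

For the second assertion, choose $\alpha$ and $c>0$ such that $\dist(q\alpha,\ZZ)\ge c/q$ for all $q\ge1$, and let $Tx=x+\alpha$ on $\RR/\ZZ$. Put $r_k:=c/(32(k+1)^2)$ for $k\ge0$. Let $N$ now be the set of $n\ge0$ such that
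\[\dist((n-k)\alpha,\ZZ)\ge2r_k\qquad\text{for all }0\le k<n.\]
For $Q\in\NN$ the points $0,\alpha,\ldots,Q\alpha$ are $c/Q$-separated, so at most $4r_kQ/c$ integers $q\in[1,Q]$ satisfy $\dist(q\alpha,\ZZ)<2r_k$. Summing over $k$ shows that $N$ has lower density at least $3/4$. Moreover $0\in N$, and the open arcs of radius $r_n$ about $n\alpha$, for $n\in N$, are pairwise disjoint.

Let $\psi$ be a smooth function supported in $(-1,1)$ with $\psi(0)=1$, and let $(t_n)$ be any sequence in $[1,2]$. Define
\[f(y):=\sum_{n\in N}e^{-nt_n}\,\psi\Big(\frac{y-n\alpha}{r_n}\Big),\]
where $y-n\alpha$ is represented in $[-\frac12,\frac12)$. The series converges uniformly together with all of its derivatives. We have $f(n\alpha)=e^{-nt_n}$ for $n\in N$, and in particular $f(0)=1$. On the Sobolev space $H^1(\RR/\ZZ)$ define
\[(\cA(x,n)u)(y):=u(x)\,f(x+n\alpha-y).\]
Since $f(0)=1$, this is a cocycle of rank-one operators. It is norm-continuous, and its norm does not depend on $x$ or $n$, so $\lambda_1=0$ and $\chi=-\infty$. Its spectral radius is $|f(n\alpha)|$. Hence
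\[\frac1n\log\rho(\cA(x,n))=-t_n\]
for every $x$ and every positive $n\in N$. Let $t_n$ take the values $1$ and $2$ alternately on the intervals $[k!,(k+1)!)$. Each of the values $-1$ and $-2$ then occurs on a set of upper density at least $3/4$, so the empirical distributions cannot converge. This proves Theorem \ref{banach}.

\end{document}
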